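\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bG}{\mathbf G}\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\bS}{\mathbf S}\newcommand{\bU}{\mathbf U}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\wh}{\widehat}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\cx}{\operatorname{cx}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Cent}{\operatorname C}\newcommand{\Ze}{\operatorname Z}
\newcommand{\HH}{\operatorname H}\newcommand{\sR}{{}^*\!R}

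\title[Support varieties of simple modules]{On the support varieties of simple modules of finite reductive groups for primes dividing $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 20C33, 20J06}
\keywords{Support variety, complexity, simple module, Harish-Chandra series, general linear group}

\begin{document}

\begin{abstract}
The support variety of every simple module of a finite reductive group over $\F_q$ is determined in characteristic $\ell$, where $\ell$ is a good prime dividing $q-1$ that satisfies two mild conditions. It is the variety of the centre of the Levi subgroup attached to the Harish-Chandra series of the module. This yields closed formulas for the complexities of all simple modules of $\GL_n(q)$ and $\SL_n(q)$ for every prime dividing $q-1$, in particular in characteristic $2$. For $\PGL_n(q)$ the answer is different. We give bounds that are attained, and show that the discrepancy can be arbitrarily large.
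\end{abstract}
\maketitle

\section{Introduction}

Complexity and support varieties are the basic cohomological invariants of a modular representation of a finite group.

Let $H$ be a finite group, $k$ an algebraically closed field of characteristic $\ell$ and $M$ a finitely generated $kH$-module. The complexity $\cx_H(M)$ of Alperin and Evens \cite{AE} is the rate of growth of a minimal projective resolution of $M$. An indecomposable module has complexity $0$ when it is projective, and complexity $1$ when it is periodic and not projective. By \cite{Ca83,AS} one has
\[\cx_H(M)=\dim V_H(M),\]
where $V_H(M)$ is the support variety of $M$, a closed cone in the spectrum $V_H$ of the cohomology ring of $H$.

Computing these invariants for the simple modules is an open problem for most families of groups. For symmetric groups, special classes of simple modules are treated in \cite{HN,LT}. For small quantum groups, and for Frobenius kernels when Lusztig's character formula holds, the varieties of the simple modules were found in \cite{DNP}. Less is known for finite reductive groups in non-defining characteristic. Young modules of $\GL_n(q)$ are studied in \cite{ES}. For $\ell\mid q-1$ not dividing the order of the Weyl group, Puig \cite{Pu} described source algebras of blocks in local terms. When $\ell$ divides that order, defect groups are in general non-abelian and even the dimensions of the simple modules are unknown.

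We solve the problem for good primes dividing $q-1$, with no restriction on the order of the Weyl group. Let $\bG$ be a connected reductive group with a Frobenius endomorphism $F$ defining an $\F_q$-structure, and put $G:=\bG^F$. Let $\delta$ be the order of the twist of $F$ (see Section~\ref{notation}), so that $\delta=1$ if $\bG$ is split. Every simple $kG$-module lies in the Harish-Chandra series of a pair $(\bL,X)$, where $\bL$ is a split Levi subgroup and $X$ a cuspidal simple $k\bL^F$-module. We put
\[E(\bL):=\{z\in\Ze(\bL)^F\mid z^\ell=1\}.\]

\begin{thm}\label{A}
Let $\ell$ be a prime dividing $q-1$. Assume that $\ell$ is good for $\bG$ and divides neither $\delta$ nor the order of the fundamental group of $[\bG,\bG]$. Let $S$ be a simple $kG$-module in the Harish-Chandra series of $(\bL,X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variety $V_G(S)$ is the image of $V_{E(\bL)}$ in $V_G$. In particular $\cx_G(S)$ is the rank of $E(\bL)$.
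\item If $\ell\nmid|(\Ze(\bG)/\Ze^\circ(\bG))^F|$, then $\cx_G(S)$ is the dimension of the maximal split subtorus of $\Ze^\circ(\bL)$.
\end{enumerate}
\end{thm}

Thus the variety is irreducible and constant along each Harish-Chandra series. In case (b), the simple modules of maximal complexity are those in the principal series, and for semisimple $\bG$ the non-projective periodic ones are those attached to maximal proper split Levi subgroups. For classical groups at these primes the Harish-Chandra series are known from \cite{DD,GH}.

For the linear groups Theorem~\ref{A} applies to every prime dividing $q-1$, including $\ell=2$. By James \cite{Ja}, the simple $k\GL_n(q)$-modules are the Harish-Chandra induced modules
\begin{equation}\label{label}
S=D(\sigma_1,\lambda^1)\circ\cdots\circ D(\sigma_h,\lambda^h).
\end{equation}
Here the $\sigma_u\in\overline\F_q^{\,\times}$ are $\ell'$-elements, pairwise non-conjugate over $\F_q$ and of degrees $d_u$, and the $\lambda^u$ are partitions with $\sum_u d_u|\lambda^u|=n$. The module $D(1,(n))$ is trivial. Write $m_i(\lambda)$ for the multiplicity of $i$ as a part of $\lambda$, write $s_\ell(m)$ for the sum of the digits of $m$ in base $\ell$, and put
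\[r(\lambda):=\sum_{i\geq1} i\,s_\ell\big(m_i(\lambda)\big).\]

\begin{thm}\label{B}
Let $\ell$ be any prime dividing $q-1$, let $S$ be as in \eqref{label} and put $r:=\sum_u r(\lambda^u)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $k\GL_n(q)$-module $S$ has complexity $r$. It is periodic if and only if it is cuspidal.
\item The simple constituents of the restriction of $S$ to $\SL_n(q)$ have complexity $r$ if $\ell\mid d_u\,m_i(\lambda^u)$ for all $u$ and $i$. Otherwise they have complexity $r-1$.
\end{enumerate}
\end{thm}

The condition on the fundamental group excludes $\PGL_n(q)$ when $\ell\mid n$. For $S=D(1,\lambda)$ the formula of Theorem~\ref{A} would predict the complexity $r(\lambda)-1$. Elementary abelian subgroups that lie in no torus make the true value larger.

\begin{thm}\label{C}
Let $\ell$ be an odd prime dividing $q-1$ and $\lambda$ a partition of $n$. Regard $S=D(1,\lambda)$ as a module for $\PGL_n(q)$. Let $\ell^t$ be the largest power of $\ell$ dividing all $m_i(\lambda)$.
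\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $r(\lambda)-1\leq\cx_{\PGL_n(q)}(S)\leq r(\lambda)-1+t$.
\item The upper bound is attained if $\ell^t\mid q-1$ and $m_i(\lambda)<\ell^{t+1}$ for all $i$.
\item Let $n=\ell^t$ divide $q-1$, with $t\geq1$. Then the simple constituents of the restriction of $D(1,(1^n))$ to $\PSL_n(q)$ have complexity $t$, although they are periodic as $k\SL_n(q)$-modules.
\end{enumerate}
\end{thm}

We do not determine the exact value in (a) in the remaining cases with $t>0$, and we do not treat primes that are bad or do not divide $q-1$. Goodness cannot be dropped from Theorem~\ref{A}. For odd $q$ and $\ell=2$, the group $G_2(q)$ has a cuspidal character of degree $\frac12q(q-1)^2(q^2+q+1)$. It has positive defect, so its modular constituents are cuspidal and not projective, while the centre is trivial.

The main step for Theorem~\ref{A} is to replace the centralizers of elementary abelian $\ell$-subgroups by split Levi subgroups, and ordinary restriction by Harish-Chandra restriction. The link between $\ell$-local structure and Harish-Chandra theory for $\ell\mid q-1$ goes back to Cabanes \cite{Cab} and Puig \cite{Pu}. The lower bound in Theorem~\ref{C}(c) combines the Clifford theory between $\GL_n(q)$ and $\SL_n(q)$ with an exponent argument of the kind introduced by Browder \cite{Br} and Carlson \cite{Ca89}.

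Section~\ref{criteria} contains two general criteria, one bounding a support variety from above and one from below. In Section~\ref{elab} we relate elementary abelian subgroups to split Levi subgroups, and in Section~\ref{HC} we describe the variety of an arbitrary module through its Harish-Chandra restrictions. Section~\ref{proj} deals with the projective groups. The three theorems are deduced in Section~\ref{proofs}.

\section{Two criteria for support varieties}\label{criteria}

In this section we collect the facts on varieties that we need and prove two statements about arbitrary finite groups. All modules are finitely generated.

\subsection{Support varieties}
For $K\leq H$, restriction in cohomology gives a finite map $\iota_K:V_K\to V_H$. For an elementary abelian $\ell$-group $E$ we identify $V_E$ with $E\otimes_{\F_\ell}k$, so that the subgroups of $E$ correspond to the $\F_\ell$-rational subspaces. Let $V_E^+$ be the set of points that lie in no proper rational subspace. The zero module is given the empty variety. The following can be found in \cite[Chapter 5]{Be}.
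\begin{enumerate}[label=(V\arabic*)]
\item $V_H(M)$ is the union of the sets $\iota_E(V_E(M)\cap V_E^+)$, where $E$ runs over the elementary abelian $\ell$-subgroups of $H$ up to conjugacy. Moreover $V_K(M)=\iota_K^{-1}V_H(M)$ for $K\leq H$.
\item Direct sums, tensor products and outer tensor products of modules correspond to unions, intersections and products of varieties. Dual modules have the same variety. A module is projective if and only if its variety is contained in $\{0\}$. A module induced from $K$ has its variety in $\iota_K(V_K)$.
\item If $\zeta\in\HH^{2d}(H,k)$, $d>0$, is represented by a surjection $\Omega^{2d}k\oplus P\to k$ with $P$ projective, then the variety of the kernel is the zero set of $\zeta$.
\end{enumerate}

\subsection{Action without fixed points}

\begin{lm}\label{fpf}
Let the elementary abelian $\ell$-group $E$ act on a finite $\ell'$-group $U$ with $\Cent_U(E)=1$, and let $M$ be a $k[U\rtimes E]$-module. Then
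\[V_E(M)\cap V_E^+=V_E(M^U)\cap V_E^+.\]
\end{lm}
\begin{proof}
Decompose $M$ into its $U$-isotypic components, which are permuted by $E$. By the Glauberman correspondence \cite[Theorem 13.1]{Is}, the trivial character is the only $E$-invariant irreducible character of $U$. Hence, as a $kE$-module, $M$ is the direct sum of $M^U$ and of modules induced from proper subgroups. By (V2) the varieties of the latter do not meet $V_E^+$.
\end{proof}

\subsection{Exponents of lattices}
Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$. A bar denotes reduction to $k$, and $\wh\HH$ denotes Tate cohomology. The next statement is a variant of the arguments in \cite{Br,Ca89}.

\begin{prop}\label{exponent}
Let $\cA$ be an $\cO H$-lattice. Let $\zeta_1,\dots,\zeta_c\in\HH^*(H,\cO)$ be homogeneous of positive even degree with $\ell\zeta_i=0$. Assume that $\bar\zeta_1,\dots,\bar\zeta_c$ have no common zero on $V_H(\bar\cA)\setminus\{0\}$. Then $\ell^c$ annihilates $\wh\HH^*(H,\cA)$.
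\end{prop}
\begin{proof}
We use induction on $c$. If $c=0$, then $\bar\cA$ is projective, and hence so is $\cA$.

Let $c>0$. Represent $\zeta_c$ by a surjection $\Omega^{2d}\cO\oplus P\to\cO$ with $P$ projective, and let $K$ be its kernel. By (V2) and (V3), the lattice $\cA\otimes K$ satisfies the assumption with $\zeta_1,\dots,\zeta_{c-1}$. There is an exact sequence
\[\wh\HH^{i-2d}(H,\cA)\xrightarrow{\ \zeta_c\ }\wh\HH^{i}(H,\cA)\longrightarrow\wh\HH^{i+1}(H,\cA\otimes K).\]
The last term is annihilated by $\ell^{c-1}$ and the image of the first map by $\ell$.
\end{proof}

\section{Elementary abelian subgroups and split Levi subgroups}\label{elab}

Throughout this section $\bG$, $F$ and $\ell$ satisfy the assumptions of Theorem~\ref{A}. We show that the centralizer in $\bG$ of each elementary abelian $\ell$-subgroup of $G$ is a split Levi subgroup. Statements of this kind go back to Quillen \cite{Qu}. We include proofs in the form needed here.

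\subsection{Notation}\label{notation}
Fix an $F$-stable maximal torus $\bT$ contained in an $F$-stable Borel subgroup. Let $Y$ be its cocharacter lattice, $\Phi$ the root system and $W$ the Weyl group. There is an automorphism $\varphi$ of $Y$ of finite order with
\[F(y(c))=(\varphi y)(c^q)\qquad(y\in Y,\ c\in\overline\F_q^{\,\times}).\]
It normalizes $W$ and preserves the dominant chamber. This is the twist of $F$, and $\delta$ is its order. The maximal split subtorus $\bS$ of $\bT$ has cocharacter lattice $Y^\varphi$.

A \emph{split Levi subgroup} is the centralizer of a split torus. Equivalently, it is an $F$-stable Levi complement of an $F$-stable parabolic subgroup.

Choose $\varepsilon\in\F_q^\times$ of order $\ell$. The map $y\mapsto y(\varepsilon)$ identifies $Y/\ell Y$ with the $\ell$-torsion subgroup of $\bT$, and $F$ acts on this group as $\varphi$. In particular the $\ell$-torsion subgroup of $\bS$ lies in $G$. Averaging shows that
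\begin{equation}\label{avg}
(Y/\ell Y)^\psi\ \text{ is the image of }\ Y^\psi
\end{equation}
for every automorphism $\psi$ of $Y$ of finite order prime to $\ell$.

The torsion primes of $\bG$ are bad or divide the order of the fundamental group of $[\bG,\bG]$, so $\ell$ is not among them. By \cite[Theorem 2.28]{St}, every elementary abelian $\ell$-subgroup of $\bG$ therefore lies in a torus and has a connected centralizer.

\subsection{Conjugation into the split torus}

\begin{prop}\label{conj}
Every elementary abelian $\ell$-subgroup $E$ of $G$ is $G$-conjugate to a subgroup of $\bS$.
\end{prop}
\begin{proof}
The group $\Cent_\bG(E)$ is connected, reductive, $F$-stable and of maximal rank, and $E$ is central in it. So $E$ lies in an $F$-stable maximal torus $g\bT g^{-1}$. Put $E_0:=g^{-1}Eg\leq Y/\ell Y$, and let $w\in W$ be the image of $g^{-1}F(g)$. Then $w\varphi$ fixes $E_0$ pointwise.

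As $\ell\nmid\delta$, there is a multiple $m$ of the $\ell$-part of the order of $w\varphi$ with $m\equiv1\pmod\delta$. Then $\psi:=(w\varphi)^m$ lies in $W\varphi$, has order prime to $\ell$ and fixes $E_0$ pointwise. By \eqref{avg}, $E_0$ lies in the image of $Y^\psi$.

The real space $Y^\psi\otimes\mathbb R$ is covered by finitely many closed chambers. Hence there is $v\in W$ such that this space is spanned by its elements $y$ for which $vy$ is dominant. For such $y$, the vector $\varphi(vy)$ is dominant and $W$-conjugate to $\psi y=y$, so it equals $vy$. Thus $vY^\psi\subseteq Y^\varphi$, and $E_1:=v(E_0)$ lies in $\bS$.

Write $E=hE_1h^{-1}$ with $h\in\bG$. Both $E$ and $E_1$ are fixed pointwise by $F$, so $h^{-1}F(h)$ lies in the connected group $\Cent_\bG(E_1)$. By Lang's theorem we may take $h\in G$.
\end{proof}

\subsection{The structure of centralizers}

\begin{prop}\label{levi}
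Let $E\leq\bS$ be an elementary abelian $\ell$-subgroup. Then $\bM:=\Cent_\bG(E)$ is a split Levi subgroup and $E\leq E(\bM)$. If $\bU$ is the unipotent radical of a parabolic subgroup with Levi complement $\bM$, then $\Cent_\bU(E)=1$.
\end{prop}
\begin{proof}
The connected group $\bM$ contains $\bT$ and has root system
\[\Psi:=\{\alpha\in\Phi\mid\alpha(E)=1\}.\]
Let $\bS'$ be the identity component of $\bS\cap\bigcap_{\gamma\in\Psi}\ker\gamma$. To prove $\bM=\Cent_\bG(\bS')$, we show that every root $\alpha$ trivial on $\bS'$ belongs to $\Psi$.

The restriction of such an $\alpha$ to $\bS$ is a rational linear combination of restrictions of elements of $\Psi$. For a root $\gamma$ put $\gamma^+:=\sum_{i=0}^{\delta-1}\gamma\circ\varphi^i\in\Z\Phi$. Each summand is a root that agrees with $\gamma$ on $\bS$, so $\gamma^+\in\Z\Psi$ if $\gamma\in\Psi$. A $\varphi$-invariant linear form on $Y\otimes\Q$ is determined by its restriction to $Y^\varphi$. Hence $\alpha^+\in\Q\Psi\cap\Z\Phi$.

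Since $\ell$ is good and $\Psi$ is a closed subsystem, $\Z\Phi/\Z\Psi$ has no $\ell$-torsion \cite[I.4]{SS}. So $m\alpha^+\in\Z\Psi$ for some integer $m$ prime to $\ell$. This gives $\alpha(e)^{m\delta}=1$ for all $e\in E$, and hence $\alpha\in\Psi$.

Finally $E$ is central in $\bM$, and $\Cent_\bU(E)=\bU\cap\bM=1$.
\end{proof}

\section{Harish-Chandra theory}\label{HC}

We now express support varieties through Harish-Chandra restriction, and recall the Harish-Chandra series of $\GL_n(q)$.

\subsection{Harish-Chandra restriction}
Let $\bM$ be a split Levi subgroup, $\bU\bM$ an $F$-stable parabolic subgroup and $N$ a $kG$-module. The Harish-Chandra restriction $\sR_\bM(N):=N^{\bU^F}$ does not depend on $\bU$ up to isomorphism. It is a direct summand of the restriction of $N$ to $\bM^F$, because $\bU^F$ is an $\ell'$-group.

By Hiss \cite{Hi}, each simple $kG$-module $S$ embeds into the Harish-Chandra induced module $R_\bL^\bG(X)$ for a cuspidal pair $(\bL,X)$, which is unique up to $G$-conjugacy. By the Mackey formula, $\sR_\bM R_\bL^\bG(X)$ is a direct sum of modules induced from those conjugates of $(\bL,X)$ whose Levi subgroup lies in $\bM$; see \cite{Hi} and \cite[Chapters 1 and 3]{CE}. Together with adjunction this gives the following.
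\begin{enumerate}[label=(H\arabic*)]
\item If $\sR_\bM(S)\neq0$, then $\bM$ contains a $G$-conjugate of $\bL$.
\item $\sR_\bL(S)$ is a non-zero direct sum of conjugates of $X$ under $\operatorname N_G(\bL)$.
\end{enumerate}

\begin{prop}\label{general}
Under the assumptions of Theorem~\textup{\ref{A}}, every $kG$-module $N$ satisfies
\[V_G(N)=\bigcup_{\bM}\iota_{E(\bM)}\Big(V_{E(\bM)}\big(\sR_\bM(N)\big)\Big),\]
where $\bM$ runs over the split Levi subgroups of $\bG$.
\end{prop}
\begin{proof}
The right-hand side is contained in the left, since $\sR_\bM(N)$ is a summand of the restriction of $N$ to $E(\bM)$.

Conversely, by (V1) and Proposition~\ref{conj}, each point of $V_G(N)$ has the form $\iota_E(x)$ with $E\leq\bS$ and $x\in V_E(N)\cap V_E^+$. Put $\bM:=\Cent_\bG(E)$. By Proposition~\ref{levi} we may apply Lemma~\ref{fpf} with $U=\bU^F$. Hence $x\in V_E(\sR_\bM(N))$, and this set lies in $V_{E(\bM)}(\sR_\bM(N))$.
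\end{proof}

\subsection{The series of $\GL_n(q)$}\label{GLseries}
A split Levi subgroup of $\GL_n(q)$ is a product $\GL_{n_1}(q)\times\dots\times\GL_{n_r}(q)$. We call $n_1,\dots,n_r$ its \emph{block sizes}. Let $\ell\mid q-1$, and write
\[m_i(\lambda)=\sum_{j\geq0}m_{ij}(\lambda)\,\ell^j\qquad\text{with }0\leq m_{ij}(\lambda)<\ell.\]
We use the following result of Dipper and Du \cite{DD}; see also \cite[Chapter 4]{BDK}.
\begin{enumerate}[label=(H\arabic*),start=3]
\item The cuspidal pair of the module \eqref{label} has, for each $u$ and each $j\geq0$, exactly $\sum_i i\,m_{ij}(\lambda^u)$ blocks of size $d_u\ell^j$ carrying the cuspidal module $D(\sigma_u,(1^{\ell^j}))$. It has no other blocks.
\end{enumerate}
In particular the number of blocks is $\sum_u r(\lambda^u)$.

\section{The projective groups of type $\mathrm A$}\label{proj}

In this section $\ell$ is odd and divides $q-1$. Let $Z$ be the group of scalars in $\GL_n(q)$. For $B\leq\PGL_n(q)$ let $\wh B$ be its preimage in $\GL_n(q)$.

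\subsection{Elementary abelian subgroups}
Let $E\leq\PGL_n(q)$ be an elementary abelian $\ell$-group. For $x,y\in E$ with lifts $\hat x,\hat y$, put
\[\omega(x,y):=[\hat x,\hat y]\in\langle\varepsilon\rangle,\qquad
\rho(x):=\hat x^\ell\in\F_q^\times/(\F_q^\times)^\ell .\]
Then $\omega$ is an alternating bilinear form, and $\rho$ is a homomorphism because $\ell$ is odd. We write $B^\perp$ for the orthogonal complement of $B$ in $E$. Call $B\leq E$ \emph{split} if $\omega$ and $\rho$ are trivial on $B$. In that case $\wh B$ is diagonalizable over $\F_q$.

\begin{lm}\label{dim}
Let $A$ be a maximal split subgroup of $E$. Then $|E:A|$ divides the dimension of every $\wh E$-invariant subspace of $\F_q^n$.
\end{lm}
\begin{proof}
Conjugation by $\hat x$ multiplies each weight of $\wh A$ by $\omega(x,\cdot)^{\pm1}$. So $E$ permutes the weight spaces of $\wh A$ in the given subspace in orbits of length $|E:A^\perp|$.

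By maximality $A=A^\perp\cap\ker\rho$, so $|A^\perp:A|\leq\ell$. If $x\in A^\perp\setminus A$, then $\hat x$ stabilizes each weight space and acts on it with irreducible minimal polynomial of degree $\ell$. In that case $\ell$ divides the dimension of each weight space.
\end{proof}

\begin{lm}\label{distribute}
Let $S$ be a simple $k\PGL_n(q)$-module, and let $n_1,\dots,n_r$ be the block sizes of the Levi subgroup of its series in $\GL_n(q)$. Let $B$ be split with $V_B(S)\cap V_B^+\neq\emptyset$. Then the blocks can be distributed among the weight spaces of $\wh B$ on $\F_q^n$ so that the dimension of each weight space is the sum of the sizes assigned to it.
\end{lm}
\begin{proof}
The centralizer $\bM$ of $\wh B$ is the split Levi subgroup that stabilizes the weight spaces. With $\bU$ as in Section~\ref{HC}, the group $B$ acts on $\bU^F$ without non-trivial fixed points. Lemma~\ref{fpf} gives $\sR_\bM(S)\neq0$, and the claim follows from (H1).
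\end{proof}

\subsection{An upper bound}

\begin{prop}\label{upper}
In the situation of Lemma~\textup{\ref{distribute}}, assume that all $n_i$ are powers of $\ell$, the smallest being $\ell^t$. Then $\cx_{\PGL_n(q)}(S)\leq r-1+t$.
\end{prop}
\begin{proof}
Let $E$ be elementary abelian, $A$ a maximal split subgroup and $|E:A|=\ell^g$. The subspace $V_A$ has codimension $g$ in $V_E$, so
\[\dim V_E(S)\leq g+\dim V_A(S).\]
By (V1) it suffices to prove that $g+\operatorname{rank}B\leq r-1+t$ for every $B\leq A$ with $V_B(S)\cap V_B^+\neq\emptyset$.

Put $B_0:=B\cap E^\perp$, and write $|E:B^\perp|=\ell^u$ and $|B_0|=\ell^v$. Then $B$ has rank $u+v$. Let $s$ be the number of weights of $\wh B$ on $\F_q^n$. The group $E$ permutes these weights in orbits of length $\ell^u$, and it preserves their restrictions to $\wh B_0$. There are at least $v+1$ different restrictions: if there are $s_0$ of them, then $B_0$ embeds into $(\F_q^\times)^{s_0}/\F_q^\times$. As $\ell\geq3$, we obtain
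\begin{equation}\label{s}
s\geq\ell^u(v+1)\geq(2u+1)(v+1).
\end{equation}

Each weight space of $\wh B$ is invariant under the preimage of $B^\perp$, and $A$ is a maximal split subgroup of $B^\perp$. By Lemma~\ref{dim} its dimension is divisible by $\ell^{g-u}$.

Now a sum of powers of $\ell$ that has smallest term $\ell^t$ and is divisible by $\ell^f$ has at least $f-t+1$ terms. Indeed, if $f>t$, the number of terms equal to $\ell^t$ is a positive multiple of $\ell$. Merging them in groups of $\ell$ shortens the sum and raises $t$ by one, so the claim follows by induction.

Distribute the blocks as in Lemma~\ref{distribute}. Every weight space receives at least one block, and one that receives a block of size $\ell^t$ receives at least $g-u-t+1$. Hence $r\geq s+g-u-t$. With \eqref{s} this gives
\[r-1+t\geq(2u+1)(v+1)-1+g-u\geq g+u+v.\qedhere\]
\end{proof}

\subsection{A lower bound for cuspidal modules}
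Now let $n=\ell^t$ divide $q-1$, with $t\geq1$. Put $H:=\PSL_n(q)$, and let $X$ be a simple constituent of the restriction of the cuspidal module $\widetilde X:=D(1,(1^n))$ to $H$. We take $\cO$ large enough to realize all characters of $\SL_n(q)$.

\begin{lm}\label{lift}
The module $X$ is the reduction of an $\cO\SL_n(q)$-lattice that affords an irreducible character $\chi$ with $(|H|/\chi(1))_\ell=\ell^t$.
\end{lm}
\begin{proof}
Let $\ell^a=(q-1)_\ell$. Then $(q^i-1)_\ell=\ell^a\,i_\ell$ for all $i\geq1$. So $\F_{q^n}^\times$ has a character $\theta$ of order $\ell^{a+t}$, and $\theta$ has $n$ distinct conjugates under $\theta\mapsto\theta^q$. The associated cuspidal character $\chi_\theta$ of $\GL_n(q)$ has degree $\prod_{i=1}^{n-1}(q^i-1)$, and its reduction modulo $\ell$ is the simple module $\widetilde X$; see \cite{Ja,BDK}.

The order of $\theta^{q-1}$ is $n$, which divides $q-1$. Hence $\theta^{q-1}$ is the composite of the norm map with a character $\mu$ of $\F_q^\times$ of order $n$, and
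\[\chi_\theta\cdot(\mu\circ\det)=\chi_{\theta^q}=\chi_\theta.\]
By Clifford theory, the restriction of $\chi_\theta$ to $\SL_n(q)$ has at least $n$ irreducible constituents, all of the same degree.

On the other hand, the restriction of $\widetilde X$ to $\SL_n(q)$ is multiplicity-free, because the quotient group is cyclic (see \cite{KT}). It therefore has at most $|\GL_n(q):Z\SL_n(q)|=n$ constituents. So both numbers equal $n$, and $X$ is the reduction of a constituent $\chi$ of degree $\chi_\theta(1)/n$. Finally,
\[|H|/\chi(1)=q^{n(n-1)/2}\,\frac{q^n-1}{q-1},\]
which has $\ell$-part $\ell^t$.
\end{proof}

The integral classes in the next proof are those used for $\PGL_n$ by Vistoli \cite{Vi} and Gu \cite{Gu}.

\begin{lm}\label{classes}
There are classes $\xi_m\in\HH^{2\ell^m+2}(H,\Z)$ for $m\geq1$ such that $\ell\xi_m=0$ and the reductions $\bar\xi_m$ have no common zero on $V_H(X)\setminus\{0\}$.
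\end{lm}
\begin{proof}
Embed $\Ze(\SL_n(q))$ into $\Q/\Z$. The central extension $\SL_n(q)\to H$ then defines a class in $\HH^2(H,\Q/\Z)\cong\HH^3(H,\Z)$. Let $\tau$ be its reduction modulo $\ell$, and put
\[\xi_m:=\tilde\beta\,P^{\ell^{m-1}}\cdots P^{\ell}P^1\tau,\]
where $\tilde\beta$ is the integral Bockstein and the $P^i$ are the Steenrod powers. Then $\ell\xi_m=0$.

Let $E\leq H$ be elementary abelian with basis $(e_i)$. Let $\eta_i\in\HH^1(E,\F_\ell)$ be the dual basis, and let $y_i\in\HH^2(E,\F_\ell)$ be the Bockstein of $\eta_i$. The $y_i$ are the coordinates on $V_E$. View $\omega$ as $\F_\ell$-valued and put $\omega_{ij}:=\omega(e_i,e_j)$. A class in $\HH^2(E,\Q/\Z)$ is determined by its commutator form. So, up to a non-zero scalar, $\tau$ restricts to the Bockstein of $\sum_{i<j}\omega_{ij}\eta_i\eta_j$, which is $\sum_{i<j}\omega_{ij}(y_i\eta_j-\eta_iy_j)$. Up to the same scalar, $\bar\xi_m$ restricts to
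\[\sum_{i<j}\omega_{ij}\big(y_i^{\ell^m}y_j-y_iy_j^{\ell^m}\big).\]
This is the function $x\mapsto\omega(x^{(m)},x)$ on $V_E$, where $x^{(m)}$ is obtained by raising the coordinates of $x$ to the power $\ell^m$.

Suppose that all $\bar\xi_m$ vanish at a point $x\in V_E(X)\cap V_E^+$. Then $\omega(x^{(i)},x^{(j)})=0$ for all $i,j\geq0$. The span of the $x^{(i)}$ is a rational subspace containing $x$, so it is $V_E$. Hence $\omega$ is trivial on $E$.

We claim that $\rho$ is trivial on $E$ as well. Lift an element of $E$ to $g\in\SL_n(q)$. Then $g^\ell$ is a scalar $c$ with $c^n=1$. If $c$ were not an $\ell$-th power in $\F_q$, the characteristic polynomial of $g$ would be $(T^\ell-c)^{n/\ell}$. Then $c^{n/\ell}=\det g=1$, so $c$ would be the $\ell$-th power of an $n$-th root of unity in $\F_q$. This is a contradiction.

Thus $E$ is split. As $\widetilde X$ is cuspidal, Lemma~\ref{distribute} shows that $\wh E$ has only one weight space. So $E=1$ and $x=0$. The assertion follows from (V1).
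\end{proof}

\begin{prop}\label{lower}
One has $\cx_H(X)\geq t$.
\end{prop}
\begin{proof}
Put $c:=\cx_H(X)$. By Lemma~\ref{classes}, the graded coordinate ring of $V_H(X)$ is finite over the subalgebra generated by finitely many of the $\bar\xi_m$. By Noether normalization there are $c$ homogeneous elements of positive degree in this subalgebra with no common zero on $V_H(X)\setminus\{0\}$. Lifting their coefficients to $\cO$ gives classes $\zeta_1,\dots,\zeta_c\in\HH^*(H,\cO)$ annihilated by $\ell$.

Let $\mathcal X$ be the lattice of Lemma~\ref{lift}. The centre of $\SL_n(q)$ acts on it by scalars. Hence $\cA:=\End_\cO(\mathcal X)$ is an $\cO H$-lattice, and $\bar\cA\cong X\otimes X^*$ has variety $V_H(X)$. By Proposition~\ref{exponent}, $\ell^c$ annihilates $\wh\HH^0(H,\cA)$. So
\[\ell^c\cdot\mathrm{id}_{\mathcal X}=\sum_{h\in H}h\cdot f\qquad\text{for some }f\in\cA.\]
Taking traces gives $\ell^c\chi(1)\in|H|\cO$, and Lemma~\ref{lift} yields $c\geq t$.
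\end{proof}

\section{Proofs of the main statements}\label{proofs}

We first treat general reductive groups, and then the linear and the projective groups.

\begin{proof}[Proof of Theorem~\textup{\ref{A}}]
(a) Let $\bM$ be a split Levi subgroup with $\sR_\bM(S)\neq0$. By (H1), $\bM$ contains $g\bL g^{-1}$ for some $g\in G$. Then $\Ze(\bM)\leq g\Ze(\bL)g^{-1}$, and so $E(\bM)\leq gE(\bL)g^{-1}$. Proposition~\ref{general} now shows that $V_G(S)$ lies in the image of $V_{E(\bL)}$.

By (H2), $\sR_\bL(S)$ is a non-zero semisimple $k\bL^F$-module. The normal $\ell$-subgroup $E(\bL)$ acts trivially on it, so $V_{E(\bL)}(\sR_\bL(S))=V_{E(\bL)}$. This gives the reverse inclusion. The statement on the complexity follows because $\iota_{E(\bL)}$ is finite.

(b) We may assume $\bT\leq\bL$. Since $\Ze(\bL)=\Ze(\bG)\Ze^\circ(\bL)$, the group $\Ze(\bL)/\Ze^\circ(\bL)$ is an $F$-equivariant quotient of $\Ze(\bG)/\Ze^\circ(\bG)$. For a finite abelian group, the invariants and the coinvariants of $F$ have the same order. Hence $(\Ze(\bL)/\Ze^\circ(\bL))^F$ is an $\ell'$-group, and $E(\bL)\leq\Ze^\circ(\bL)$.

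Let $Y'$ be the cocharacter lattice of $\Ze^\circ(\bL)$. Then $E(\bL)\cong(Y'/\ell Y')^\varphi$. By the argument for \eqref{avg}, its rank is that of $(Y')^\varphi$, which is the dimension of the maximal split subtorus of $\Ze^\circ(\bL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{B}}]
Every prime dividing $q-1$ satisfies the assumptions of Theorem~\ref{A} for $\GL_n$ and for $\SL_n$. By (H3), the Levi subgroup $\bL$ of the series of $S$ has $r$ blocks, say of sizes $n_1,\dots,n_r$. So $E(\bL)\cong\F_\ell^{\,r}$, and $r=1$ exactly when $S$ is cuspidal. This proves (a).

Harish-Chandra restriction commutes with restriction to $\SL_n(q)$, and the constituents of the restriction of $S$ are conjugate under $\GL_n(q)$. So each of them lies in a series with Levi subgroup $\bL\cap\SL_n$. We have
\[E(\bL\cap\SL_n)\cong\Big\{x\in\F_\ell^{\,r}\ \Big|\ \sum_i n_ix_i=0\Big\}.\]
This group has rank $r$ if $\ell$ divides every $n_i$, and rank $r-1$ otherwise. By (H3), the first case occurs exactly when $\ell\mid d_u\,m_i(\lambda^u)$ for all $u$ and $i$. This proves (b).
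\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{C}}]
Put $r:=r(\lambda)$. By (H3), the Levi subgroup $L=\bL^F$ of the series of $S$ has $r$ blocks. Their sizes are powers of $\ell$, and the smallest is $\ell^t$.

(a) The upper bound is Proposition~\ref{upper}. By (H2) and (H3), the group $\Ze(L)/Z\cong(\F_q^\times)^{r-1}$ acts trivially on the non-zero summand $\sR_\bL(S)$ of the restriction of $S$ to $L$. This gives the lower bound.

(c) With the notation of Section~\ref{proj}, Proposition~\ref{lower} and part (a) give
\begin{equation}\label{cusp}
t\leq\cx_{\PSL_n(q)}(X)\leq\cx_{\PGL_n(q)}(\widetilde X)\leq t.
\end{equation}
By Theorem~\ref{B}(b), $X$ has complexity $1$ as a $k\SL_n(q)$-module, so it is periodic.

(b) If $t=0$, this follows from (a). Let $t\geq1$ and $m:=\ell^t$. By (H3) we have $L=\GL_m(q)^r$. By (H2), $\sR_\bL(S)$ is a non-zero direct sum of copies of the outer tensor product of $r$ copies of $\widetilde X=D(1,(1^m))$.

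The centre of $L$ and the diagonally embedded $\GL_m(q)$ generate a subgroup of $L$ whose image in $\PGL_n(q)$ is $\Ze(L)/Z\times\PGL_m(q)$. The first factor acts trivially on $\sR_\bL(S)$. For the second factor, $\sR_\bL(S)$ is a direct sum of copies of $\widetilde X^{\otimes r}$, which has the same variety as $\widetilde X$. By (V2) and \eqref{cusp}, the complexity of $S$ is therefore at least $r-1+t$. Together with (a) this gives equality.
\end{proof}

\end{document}
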